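\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Def}[subsubsection]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\cF}{{\mathcal F}}\nc{\cG}{{\mathcal G}}\nc{\cI}{{\mathcal I}}
\nc{\cN}{{\mathcal N}}\nc{\cO}{{\mathcal O}}\nc{\cP}{{\mathcal P}}
\nc{\cS}{{\mathcal S}}\nc{\cW}{{\mathcal W}}\nc{\cZ}{{\mathcal Z}}
\nc{\gL}{\mathfrak{L}}\nc{\gu}{\mathfrak{u}}\nc{\gs}{\mathfrak{s}}\nc{\gt}{\mathfrak{t}}
\nc{\IC}{\on{IC}}\nc{\Gr}{\on{Gr}}\nc{\Ran}{\on{Ran}}\nc{\Bun}{\on{Bun}}
\nc{\Bunt}{\widetilde{\on{Bun}}}\nc{\Mod}{\on{Mod}}\nc{\Inv}{\on{Inv}}
\nc{\Sat}{\on{Sat}}\nc{\Hom}{\on{Hom}}\nc{\HOM}{{{\mathcal H}om}}
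\nc{\supp}{\on{supp}}\nc{\pr}{\on{pr}}\nc{\colim}{\on{colim}}
\nc{\Gm}{\mathbb{G}_m}\nc{\iso}{\,\widetilde{\to}\,}\nc{\und}{\underline}
\nc{\oo}[1]{\overset{\scriptscriptstyle\circ}{#1}{}}
\nc{\sIC}{{}'\!\IC^{\frac{\infty}{2}}_{P,\Ran}}

\begin{document}
\title[Semi-infinite parabolic $\IC$-sheaf]{Semi-infinite parabolic $\IC$-sheaf: a short proof of the local to global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a reductive group. A theorem of Dhillon and Lysenko identifies the Ran version of the semi-infinite $\IC$-sheaf of $P$ with the $\IC$-sheaf of the Drinfeld compactification $\Bunt_P$, once both are pulled back to a common prestack. We give a short proof, valid for $\mathcal D$-modules and in the constructible context. A dimension count produces a unique morphism between the two pullbacks, and two opposite degree estimates force its cone to vanish. The unitality of the semi-infinite $\IC$-sheaf and its description as an intermediate extension follow.
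\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\sssec{} This paper concerns the main comparison theorem of Dhillon and Lysenko (\cite{DL2}, Theorem~5.2.19). It relates two sheaves attached to a parabolic subgroup $P$ of a reductive group $G$ and to a curve $X$. The first one, $\sIC$, is local: it is a colimit of translates of spherical sheaves on $\Gr_{G,\Ran}$. The second one is global: it is the $\IC$-sheaf of the Drinfeld compactification $\Bunt_P$. Our aim is to deduce this theorem directly from classical facts about perverse sheaves.

\sssec{Main result} Let $M$ be the Levi subgroup of $P$. The sheaf $\sIC$ is supported on a closed subprestack $\bar S^0_{P,\Ran}\subset\Gr_{G,\Ran}$ and is equivariant under the arc group of $M$. Twisting $\bar S^0_{P,\Ran}$ by $M$-torsors on $X$ gives a prestack $\cS$ over $\Ran\times\Bun_M$, together with maps
$$
\gL^+(M)_{\Ran}\backslash\bar S^0_{P,\Ran}\;\xleftarrow{\pi_{loc}}\;\cS\;\xrightarrow{\pi_{glob}}\;\Bunt_P .
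$$
Put
$$
K=\pi_{loc}^!(\sIC),\qquad F=\pi_{glob}^!\IC_{\Bunt_P}[\dim\Bun_P].
$$
Over the open part $\cS^0=\pi_{glob}^{-1}(\Bun_P)$ both objects are tautologically the dualizing sheaf. The definitions, including that of the category $\Inv(\cS)_{untl}$ of equivariant unital sheaves and of its t-structure, are recalled in Section~\ref{S_local}.

\begin{Thm}[\cite{DL2}, Theorem~5.2.19]
\label{Th_main}
The tautological identification over $\cS^0$ extends uniquely to an isomorphism $K\iso F$. Both objects belong to $\Inv(\cS)_{untl}$. In this category $K[-\dim\Bun_M]$ and $F[-\dim\Bun_M]$ are the intermediate extensions of their restrictions to $\cS^0$.
\end{Thm}

\sssec{Plan of the proof} The argument has three parts.

\smallskip\noindent
1) Regluing at an auxiliary point of $X$ is a smooth map. This shows at once that $\IC_{\Bunt_P}$ is constant in the unipotent directions of each stratum, and that it restricts to the $\IC$-sheaf of every Zastava space (Section~\ref{S_twist}).

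\smallskip\noindent
2) A dimension count shows that exactly one morphism $K\to F$ extends the given one (Section~\ref{S_map}). In particular, no compatibility with the colimit or with the diagonals of $\Ran$ has to be checked.

\smallskip\noindent
3) On a first stratum where the cone of this morphism could be nonzero, its $!$-restriction and its hyperbolic restriction coincide. They are placed in disjoint ranges of degrees, so both vanish (Section~\ref{S_cone}). The one estimate that is not immediate comes from a simple coincidence (Section~\ref{S_estimate}). Over the divisors with $d$ distinct points, factorization gains $d$ perverse degrees. These divisors form a variety of dimension $d$, so the $!$-restriction to a point of its closure loses at most $d$ degrees.

\sssec{} In \cite{DL2} the order is different. The unitality of $K$ is established first, by means of graded Satake functors (\cite{DL2}, Appendix~C). Next $\pi_{glob}^!$ is shown to be an equivalence from a global category onto $\Inv(\cS)_{untl}$, t-exact up to a shift. This requires the homological contractibility of $\pi_{glob}$ and the local acyclicity theorem of \cite{BG}. Finally both sides are recognized as intermediate extensions.

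We use none of these results, and we do not reprove the equivalence of categories. Nor do we use any Hecke property, or the computation of the stalks of $\IC_{\Bunt_P}$ in \cite{BFGM}. From \cite{DL2} we take only what is needed to state Theorem~\ref{Th_main}. Apart from the general formalism of perverse sheaves, our inputs are listed in Section~\ref{S_objects}.

\sssec{Earlier work} For $P=B$ the comparison is due to Gaitsgory, at a fixed point of $X$ in \cite{Ga1} and over $\Ran$ in \cite{Ga2}. The parabolic sheaf at a fixed point is studied in \cite{DL1}. For $\mathcal D$-modules, Faergeman and Hayash \cite{FH} independently proved a comparison over $\Ran$, for a sheaf defined through Hecke structures. A construction via Zastava spaces is found in \cite{Ha}.

The arguments closest to ours are those of \cite{Ga1} and of Achar, Dhillon and Riche \cite{ADR}, both for $P=B$ and a fixed point. The plan of constructing a morphism and testing it on the fibres of Zastava spaces comes from there, and \cite{ADR} already avoids the stalk computation of \cite{BFGM}. The use of factorization and contraction to bound degrees goes back to \cite{FFKM, BFGM}, and the inequalities of Proposition~\ref{Pp_estimate} could also be extracted from \cite{BFGM}. Regluing at an auxiliary point is a standard device, see \cite{BG, FGV}. Lemma~\ref{Lm_fibres} is an elementary fact of the kind underlying the relative perverse t-structure of \cite{HS}. Our contribution is the short derivation of these estimates, and the observation that together with Proposition~\ref{Pp_hom} they give the whole theorem, for any $P$ and over $\Ran$.

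\ssec{Conventions}

\sssec{} The ground field $k$ is algebraically closed, and the curve $X$ is smooth, projective and connected. As in \cite{DL2}, $Shv$ stands either for $\mathcal D$-modules or for ind-constructible sheaves with coefficients of characteristic zero. For $\mathcal D$-modules, `constructible' means holonomic. Degrees always refer to the perverse t-structure. A complex is \emph{lisse} if it is constructible and its cohomology sheaves are local systems. We write $\HOM$ for the complex of morphisms. Nilpotents and Tate twists are ignored.

\sssec{} The group $G$ is connected reductive, with $[G,G]$ simply-connected. Let $U$ be the unipotent radical of $P$, let $\gu$ be its Lie algebra, and let $P^-$ be the opposite parabolic with $P\cap P^-=M$. The letter $V$ runs through the finite-dimensional $G$-modules.

Let $\Lambda^+_{M,ab}$ be the monoid of dominant coweights of $G$ that are central in $M$. Let $\Lambda_{G,P}$ be the coweight lattice of $M/[M,M]$, and $\Lambda^{pos}_{G,P}$ the submonoid generated by the images of the positive coroots. We write $\theta'\le\theta$ if $\theta-\theta'\in\Lambda_{G,P}^{pos}$. Our strata are indexed by $\theta\in\Lambda^{pos}_{G,P}$, whereas \cite{DL2} uses $-\theta$. For $\eta$ a coweight or an element of $\Lambda_{G,P}$ put
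$$
\ell(\eta)=\langle\eta,2\check\rho-2\check\rho_M\rangle .
$$
So $\ell(\lambda)=\langle\lambda,2\check\rho\rangle$ for $\lambda\in\Lambda^+_{M,ab}$. Put $m=\dim\Bun_M$.

Fix $\gamma\in\Lambda^+_{M,ab}$ whose weights on $\gu$ are strictly positive, and let $\gu=\oplus_{n>0}\gu_n$ be the weight decomposition.

\section{Local and global objects}
\label{S_objects}

This section collects the definitions and the known facts that we use.

\ssec{Drinfeld compactification and Zastava spaces}

\sssec{} A point of $\Bunt_P$ consists of torsors $\cF_M,\cF_G$ on $X$ and injections of coherent sheaves $\kappa^V: V^U_{\cF_M}\to V_{\cF_G}$ subject to the Pl\"ucker relations \cite{BG}. These define a $P$-torsor away from a $\Lambda^{pos}_{G,P}$-valued divisor, called the \emph{defect}. Put
$$
\Omega=\IC_{\Bunt_P}[\dim\Bun_P].
$$
This is the intermediate extension of the dualizing sheaf of $\Bun_P$. With this normalization, intermediate extensions are preserved by smooth $!$-pullbacks.

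Let $X^\theta$ be the scheme of $\Lambda^{pos}_{G,P}$-valued divisors of degree $\theta$. Let $\Mod^\theta$ be the stack of collections $(D,\cF_M,\cF'_M,\beta)$, where $D\in X^\theta$ and $\beta:\cF_M\iso\cF'_M$ is an isomorphism of $M$-torsors off $\supp D$. One asks that the maps $V^U_{\cF_M}\to V^U_{\cF'_M}$ be regular, and that $\beta$ identify $\cF_{M/[M,M]}(D)$ with $\cF'_{M/[M,M]}$. The locus where the defect has degree $\theta$ is a locally closed substack $v_\theta:{}_\theta\Bunt_P\to\Bunt_P$, and
$$
{}_\theta\Bunt_P\iso\Bun_P\times_{\Bun_M}\Mod^\theta ,
$$
the fibre product being formed with $\cF'_M$ (\cite{BFGM}, 3.3). Let $p_\theta$ be the projection to $\Mod^\theta$.

\sssec{} \label{S_tower}
By Riemann--Roch,
\begin{equation}
\label{eq_RR}
\dim\Bun_P=m-\chi(\gu_{\cF_M}),\qquad \chi(\gu_{\cF'_M})=\chi(\gu_{\cF_M})+\ell(\theta).
\end{equation}
The filtration of $U$ by the weights of $\gamma$ presents $p_\theta$ as a tower of torsors under the vector bundle stacks $R\Gamma(X,(\gu_n)_{\cF'_M})[1]$. So $p_\theta$ is smooth and surjective, of relative dimension $\dim\Bun_P-m-\ell(\theta)$, and $p_\theta^!$ is fully faithful over every open substack of $\Mod^\theta$.

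Call a point of $\Mod^\theta$ \emph{positive} if $H^1(X,\gu_{\cF'_M})=0$. Over the positive locus, ${}_\theta\Bunt_P$ is the classifying stack of an iterated extension of vector bundles. So $p_\theta^!$ is an equivalence there.

\sssec{} The Zastava stack $\cZ^\theta$ classifies a point of $\Mod^\theta$, a $P^-$-torsor $\cF_{P^-}$ lifting $\cF'_M$, and an isomorphism $\cF_M\times_MP^-\iso\cF_{P^-}$ off $\supp D$ lifting $\beta$, such that the maps $V^U_{\cF_M}\to V_{\cF_{P^-}}$ are regular on $X$. It comes with maps
$$
\Mod^\theta\xleftarrow{\;p\;}\cZ^\theta\xrightarrow{\;q\;}\Bunt_P .
$$
Taking $\cF_{P^-}=\cF'_M\times_MP^-$ gives a section $\gs$ of $p$, and $q\gs$ is a section of $p_\theta$. Put $\oo{\cZ}^\theta=q^{-1}(\Bun_P)$. Once $\cF_M\in\Bun_M(k)$ is fixed, we write $\oo{Z}^\theta\subset Z^\theta$ for the fibres of $\oo{\cZ}^\theta\subset\cZ^\theta$ over $\cF_M$. They are schemes of finite type. Restrictions of $p,q,\gs$ are denoted by the same letters.

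We need three geometric properties (\cite{BFGM}, Sections~2, 3 and 5.1).
\begin{itemize}
\item[(Z1)] The stack $\cZ^\theta$ is open in $\Bunt_P\times_{\Bun_G}\Bun_{P^-}$.
\item[(Z2)] Locally in the smooth topology of $\Bun_M\times X^\theta$, the pair $(\cZ^\theta,\oo{\cZ}^\theta)$ is the product of $\Bun_M$ with $(Z^\theta,\oo{Z}^\theta)$. If $\theta=\sum_a\theta_a$, then over the locus of disjoint divisors in $\prod_aX^{\theta_a}$, which is \'etale over $X^\theta$, the pullback of $Z^\theta$ is $\prod_aZ^{\theta_a}$. This identification respects $p$, $\gs$ and the open parts.
\item[(Z3)] The action of $\Gm$ on $Z^\theta$ through $-\gamma$ preserves $\oo{Z}^\theta$. It extends to an action of the monoid $\mathbb A^1$, in which $0$ acts as $\gs p$.
\end{itemize}
In \cite{BFGM} one fixes $\cF'_M$ rather than $\cF_M$. The reason for (Z2) is the same in both cases: by the Beauville--Laszlo theorem, the data involve only the formal neighbourhood of $D$.

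By (Z3) and the contraction principle (\cite{DG}, 3.2.2), one has $p_*N\iso\gs^*N$ for every $\Gm$-equivariant complex $N$ on $Z^\theta$.

\ssec{Spherical sheaves}

\sssec{} For $\nu$ dominant let $\Gr_G^\nu$ be the orbit of $t^\nu$ under the arc group, and $\IC^\nu$ the $\IC$-sheaf of its closure. The orbit $\Gr_M^\nu$ is defined similarly, and has codimension $\ell(\nu)$ in $\Gr^\nu_G$. For $\eta\in\Lambda_{G,P}$ let $\Gr_{M,\eta}$ be the corresponding component of $\Gr_M$. Writing $P^+=P$, we have the diagrams
$$
\Gr_G\xleftarrow{\;v^\pm\;}\Gr_{P^\pm,\eta}\xrightarrow{\;\gt^\pm\;}\Gr_{M,\eta}.
$$
The following facts are classical. We also apply them to powers of $G$.
\begin{itemize}
\item[(S1)] For a spherical perverse sheaf $\cP$ on $\Gr_G$, the complexes $\gt^+_!(v^+)^*\cP$ and $\gt^-_*(v^-)^!\cP$ are concentrated in degree $\ell(\eta)$ (\cite{MV}, Theorem~3.5; \cite{BR}, Section~15).
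\item[(S2)] The $!$-restriction of $\IC^\lambda$ to $\Gr_G^\nu$ is lisse. For $\nu\ne\lambda$ it is placed in degrees $\ge2$, by parity vanishing (\cite{BR}, Section~4).
\item[(S3)] The intersection $\Gr_{P^-,\eta}\cap\Gr_{P,\eta'}$ is empty unless $\eta\le\eta'$. For $\eta=\eta'$ it equals $\Gr_{M,\eta}$.
\end{itemize}
For (S3), note that a point of the intersection is a $G$-torsor on the disc with reductions to $P$ and $P^-$. They fail to be transversal along a $\Lambda^{pos}_{G,P}$-valued divisor of degree $\eta'-\eta$.

\ssec{The semi-infinite $\IC$-sheaf}
\label{S_local}

\sssec{} \label{S_strata}
The prestack $\cS$ classifies $\cI\in\Ran$, torsors $\cF_M,\cF_G$ on $X$, and an isomorphism $\cF_M\times_MG\iso\cF_G$ away from $\cI$ such that the maps $V^U_{\cF_M}\to V_{\cF_G}$ are regular on $X$. In \cite{DL2} it is denoted $\cG_{\Ran,M}\times^{\gL^+(M)_{\Ran}}\bar S^0_{P,\Ran}$. Its fibre over the trivial $M$-torsor is $\bar S^0_{P,\Ran}$. The map $\pi_{glob}$ retains the two torsors and the above regular maps, while $\pi_{loc}$ restricts the data to the formal neighbourhood of $\cI$. For a finite nonempty set $I$, the subscript $I$ means base change by $X^I\to\Ran$. Let $\oo{X}^I\subset X^I$ be the locus of distinct points.

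Put $\cS^\theta=\pi_{glob}^{-1}({}_\theta\Bunt_P)$. We denote its inclusion in $\cS$ again by $v_\theta$, and put $j=v_0$. The map $r_\theta=p_\theta\pi_{glob}$ is the composition
$$
\cS^\theta\xrightarrow{\;\gt_\theta\;}\cW^\theta\xrightarrow{\;\pr\;}\Mod^\theta ,
$$
where $\cW^\theta\subset\Mod^\theta\times\Ran$ is given by the condition $\supp D\subset\cI$. Taking $\cF_G=\cF'_M\times_MG$ defines a section $i_\theta$ of $\gt_\theta$.

Given a $k$-point $(\cI,\cF_M)$, trivialize $\cF_M$ on the formal discs around $\cI$. The fibre of $\cS$ becomes a closed ind-subscheme of $\prod_{x\in\cI}\Gr_G$. In it, the locus of defect $\sum\theta_xx$ is cut out by $\prod_x\Gr_{P,-\theta_x}$, and $\gt_\theta$ is induced by $\gt^+$.

\sssec{} \label{S_inv}
The loop group of $U$, twisted by $\cF_M$, acts on $\cS$. It is ind-prounipotent, so the equivariant objects form a full stable subcategory $\Inv(\cS)\subset Shv(\cS)$, and likewise for $\cS^\theta$. The orbits in $\cS^\theta$ are the fibres of $\gt_\theta$. Hence $\Inv(\cS^\theta)$ contains the image of $\gt_\theta^!$, and $i_\theta^!$ is conservative on it.

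The full subcategory $\Inv(\cS)_{untl}\subset\Inv(\cS)$ consists of the objects that are \emph{unital}, that is, invariant under enlarging $\cI$. Since $\pi_{glob}$ does not change when $\cI$ is enlarged, every object in the image of $\pi_{glob}^!$ is unital.

\begin{Def}
An object $N\in Shv(\cS)$ is \emph{admissible} if for each $\theta\in\Lambda^{pos}_{G,P}$ there is $L_\theta\in Shv(\Mod^\theta)$ placed in degrees $\ge-m-\ell(\theta)$ such that $v_\theta^!N\iso r_\theta^!L_\theta$.
\end{Def}

In these terms, the t-structure on $\Inv(\cS)_{untl}$ defined in (\cite{DL2}, 5.3.13--5.3.14) is the one for which $N[-m]$ is coconnective if and only if $N$ is admissible.

\sssec{} \label{S_def_IC}
We recall the definition of $\sIC$ from (\cite{DL2}, 4.1). For $\und\lambda:I\to\Lambda^+_{M,ab}$ put $\lambda=\sum_i\lambda_i$, and write $t^{-\und\lambda}$ for the translation by $-\lambda_i$ at the $i$-th point, $i\in I$. The restriction of $\sIC$ to $X^I$ is the filtered colimit
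\begin{equation}
\label{eq_colim}
\underset{\und\lambda}{\colim}\;\; t^{-\und\lambda}\Sat_{G,I}(V^{\und\lambda})[\ell(\lambda)].
\end{equation}
Here $\Sat_{G,I}(V^{\und\lambda})$ is itself a colimit, indexed by the chains of surjections $I\to J'\to J$. To obtain the term attached to a chain, add up the $\lambda_i$ along the fibres of $I\to J'$, convolve the resulting sheaves $\IC^{\lambda_{j'}}$ along the fibres of $J'\to J$, form the fusion product over $X^J$, and extend by zero to $X^I$. Fusion products are universally locally acyclic over $X^J$ (\cite{MV}, Section~5). They are normalized so that their $!$-fibres over $k$-points of $X^J$ are perverse.

Let $K_{\und\lambda}$ be the pullback to $\cS_I$ of the $\und\lambda$-th term of (\ref{eq_colim}). Two properties can be read off from the definition.
\begin{itemize}
\item[(K1)] The object $K_I$ is obtained by colimits from constructible complexes $E$ on the $\cS_J$, for surjections $I\to J$, of the following kind. The support of $E$ is of finite type over $X^J\times\Bun_M$ and meets finitely many strata. Each $*$-fibre of $E$ over a $k$-point of $X^J\times\Bun_M$ has the form
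$$
t^{-\und\lambda}\cP[\ell(\lambda)+2|J|+2m]
$$
with $\cP$ spherical and perverse.
\item[(K2)] Over $\oo{X}^I\times\Bun_M$ only the chain $I=J'=J$ contributes. There $K_{\und\lambda}$ is the twisted product of the dualizing sheaf of the base with $t^{-\und\lambda}(\boxtimes_i\IC^{\lambda_i})[\ell(\lambda)]$.
\end{itemize}

The $\und\lambda$-th term of (\ref{eq_colim}) is equivariant under $t^{-\und\lambda}\gL^+(U)t^{\und\lambda}$. These groups exhaust $\gL(U)$, so $K\in\Inv(\cS)$. Since $t^\lambda$ is a smooth point of the support of $\IC^\lambda$, which has dimension $\ell(\lambda)$, the highest weight vectors identify the $!$-restriction of each term to the unit section with $\omega$. The transition maps are built from the same vectors and respect these identifications. By equivariance $j^*K\iso\omega$, and this is the tautological identification of Theorem~\ref{Th_main}. Nothing else about the transition maps will be used.

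\section{Properties of the global $\IC$-sheaf}

In this section we study the restrictions of $\Omega$ to the strata and to the fibres of Zastava spaces. The Ran space plays no role here.

\ssec{Regluing at an auxiliary point}
\label{S_twist}

\sssec{} \label{S_tau}
Let $z\in X(k)$. Write $\cO_z$ for the completed local ring and $t_z$ for a uniformizer, and put $g=t_z^\gamma$. Let $\Bunt_{P,z}$ be the open substack where the defect avoids $z$. Let $\Mod^\theta_z$ and $\cZ^\theta_z$ be the open substacks where $D$ avoids $z$.

For a point of $\Mod_z^\theta$ or $\cZ^\theta_z$, all the torsors are induced from $\cF_M$ near $z$. As $g$ is central in the loop group of $M$, regluing them at $z$ by $g$ is an automorphism $\tau$ of each of these two stacks. It replaces $(\gu_n)_{\cF'_M}$ by $(\gu_n)_{\cF'_M}(nz)$. Therefore a high power of $\tau$ carries any quasi-compact open substack of $\Mod^\theta_z$ into the positive locus.

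\begin{Lm}
\label{Lm_twist}
There is a smooth morphism $c:\Bunt_{P,z}\to\Bunt_{P,z}$ that preserves the defect and satisfies $p_\theta c=\tau p_\theta$ and $cq=q\tau$. In particular, $c^!\Omega\iso\Omega$ over $\Bunt_{P,z}$.
\end{Lm}
\begin{proof}
A point of $\Bunt_{P,z}$ defines a $P$-torsor on the formal disc at $z$. Let $\cN\to\Bunt_{P,z}$ be the $P(\cO_z)$-torsor of its trivializations. By the Beauville--Laszlo theorem, the loop group of $P$ acts on $\cN$ by regluing. We have $gP(\cO_z)g^{-1}\subset P(\cO_z)$. Define $c$ as the composition
$$
P(\cO_z)\backslash\cN\;\xrightarrow{\;g\;}\;gP(\cO_z)g^{-1}\backslash\cN\;\longrightarrow\;P(\cO_z)\backslash\cN .
$$
The first arrow is an isomorphism. The second is a fibration whose fibre is the affine space $U(\cO_z)/gU(\cO_z)g^{-1}$. So $c$ is smooth. It changes nothing over $X-z$, hence preserves the defect. The two identities hold because $c$ and $\tau$ are given by the same regluing.
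\end{proof}

\begin{Pp}
\label{Pp_global}
i) For each $\theta$ there is $L_\theta\in Shv(\Mod^\theta)$ with $v_\theta^!\Omega\iso p_\theta^!L_\theta$. One has $L_0=\omega_{\Bun_M}$, and for $\theta\ne0$ the complex $L_\theta$ is placed in degrees $\ge1-m-\ell(\theta)$.

\smallskip\noindent
ii) For any $\cF_M\in\Bun_M(k)$ the scheme $\oo{Z}^\theta$ is smooth of dimension $\ell(\theta)$. The $!$-pullback of $\Omega$ to $Z^\theta$ is $\IC_{Z^\theta}[\ell(\theta)]$, where $\IC_{Z^\theta}$ is the intermediate extension of the constant perverse sheaf on $\oo{Z}^\theta$.
\end{Pp}
\begin{proof}
i) By the full faithfulness noted in Section~\ref{S_tower}, the existence of $L_\theta$ is a local question on $\Mod^\theta$. So we may work over a quasi-compact open substack of some $\Mod_z^\theta$. Pick $a$ such that $\tau^a$ carries it into the positive locus. Over that locus $p_\theta^!$ is an equivalence, so $v_\theta^!\Omega\iso p_\theta^!L$ there for some $L$. Over our open substack Lemma~\ref{Lm_twist} gives
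$$
v_\theta^!\Omega\iso(c^a)^!v_\theta^!\Omega\iso p_\theta^!(\tau^a)^!L .
$$
For $\theta\ne0$ the complex $v_\theta^!\Omega$ is placed in degrees $\ge1-\dim\Bun_P$. The bound follows, since $p_\theta$ is smooth and surjective of relative dimension $\dim\Bun_P-m-\ell(\theta)$.

\smallskip\noindent
ii) The bundle $(\on{Lie}G/\on{Lie}P^-)_{\cF_{P^-}}$ has a filtration with associated graded $\gu_{\cF'_M}$. So $\Bun_{P^-}\to\Bun_G$ is smooth of relative dimension $\chi(\gu_{\cF'_M})$ wherever $H^1(X,\gu_{\cF'_M})=0$. By (Z1), the same holds for $q$ over the positive locus.

Thus $\cZ^\theta$ is covered by open substacks on which $q\tau^a$ is smooth, for suitable $z$ and $a$. On such a substack $\oo{\cZ}^\theta$ is the preimage of $\Bun_P$ under $q\tau^a$, and
$$
q^!\Omega\iso q^!(c^a)^!\Omega\iso(q\tau^a)^!\Omega .
$$
Hence $\oo{\cZ}^\theta$ is smooth, of dimension $m+\ell(\theta)$ by (\ref{eq_RR}), and $q^!\Omega$ is the intermediate extension of its dualizing sheaf. The local triviality in (Z2) lets us pass to the fibre over $\cF_M$.
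\end{proof}

\ssec{Restrictions to the fibres of Zastava spaces}
\label{S_estimate}

\begin{Lm}
\label{Lm_fibres}
Let $f:Y\to S$ be a map of schemes of finite type, $S=\sqcup_aS_a$ a finite stratification, and $N$ a constructible complex on $Y$. Assume that for each $a$ the $*$-restriction of $N$ to $f^{-1}(S_a)$ is placed in degrees $\le-\dim S_a$. Then for every $s\in S(k)$ the $!$-restriction of $N$ to $f^{-1}(s)$ is placed in degrees $\le0$.
\end{Lm}
\begin{proof}
The complex $N$ is a finite extension of the $!$-extensions of its $*$-restrictions to the $f^{-1}(S_a)$, and $!$-extension is right t-exact. Replacing $S$ by the closure of $S_a$, we may therefore assume that $N$ is placed in degrees $\le-d$, where $d=\dim S$. In some neighbourhood, the point $s$ is the set of common zeros of $d$ functions. The $!$-restriction to the zero locus of one function has amplitude $[0,1]$, because the complementary open immersion is affine (\cite{BBD}, 4.1.10). Apply this $d$ times.
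\end{proof}

\sssec{} Fix $\cF_M\in\Bun_M(k)$ and $D\in X^\theta(k)$. Let $Z_D$ and $W_D$ be the fibres of $\cZ^\theta$ and $\Mod^\theta$ over $(\cF_M,D)$. We have the maps $p:Z_D\to W_D$ and $\gs:W_D\to Z_D$. Let $\Omega_D$ be the $!$-pullback of $\Omega$ to $Z_D$.

\begin{Pp}
\label{Pp_estimate}
If $\theta\ne0$, then $\gs^!\Omega_D$ is placed in degrees $\ge1-\ell(\theta)$, and $p_*\Omega_D$ is placed in degrees $\le-\ell(\theta)$.
\end{Pp}
\begin{proof}
By Proposition~\ref{Pp_global}~ii), base change and the contraction principle, these two complexes are the $!$-restrictions to $W_D$ of
$$
\gs^!\IC_{Z^\theta}[\ell(\theta)]\qquad\text{and}\qquad\gs^*\IC_{Z^\theta}[\ell(\theta)]
$$
respectively. As $\theta\ne0$, the closed immersion $\gs$ misses $\oo{Z}^\theta$. So $\gs^!\IC_{Z^\theta}$ is placed in degrees $\ge1$, and $\gs^*\IC_{Z^\theta}$ in degrees $\le-1$. The first claim follows, since $!$-restriction to a closed subscheme is left t-exact.

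For the second claim, stratify $X^\theta$ by the number $d$ of points in the support of the divisor. The $d$-th stratum has dimension $d$. Take a point $\sum_{a=1}^d\theta_ax_a$ of it, with distinct $x_a$ and nonzero $\theta_a$. By (Z2), over an \'etale neighbourhood of this point in $X^\theta$ we have
$$
\gs^*\IC_{Z^\theta}\iso\boxtimes_{a=1}^d\,\gs^*\IC_{Z^{\theta_a}} .
$$
Each factor is placed in degrees $\le-1$, so the product is placed in degrees $\le-d$. The same is then true of its $*$-restriction over the stratum. Now apply Lemma~\ref{Lm_fibres} to $N=\gs^*\IC_{Z^\theta}$.
\end{proof}

\section{Comparison of the local and global objects}

In this section we construct the morphism $K\to F$, show that it is invertible, and finish the proof of Theorem~\ref{Th_main}.

\ssec{The comparison morphism}
\label{S_map}

\begin{Pp}
\label{Pp_hom}
If $N\in Shv(\cS)$ is admissible, then $\HOM(K,N)$ is placed in degrees $\ge0$. If moreover $j^*N=0$, then it is placed in degrees $\ge1$.
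\end{Pp}
\begin{proof}
One has $\HOM(K,N)\iso\lim_I\HOM(K_I,N_I)$, and lower bounds on degrees are preserved by limits. So it suffices to prove the same bounds for $\HOM(E,N_J)$, where $E$ is as in (K1). The latter complex has a finite filtration with graded pieces
\begin{equation}
\label{eq_pieces}
\HOM(v_\theta^*E,\,v_\theta^!N_J)\iso\HOM(\pr_!(\gt_\theta)_!v_\theta^*E,\,L_\theta).
\end{equation}
For $\mathcal D$-modules the left adjoints used here are defined, because $E$ is holonomic.

Put $b=|J|+m=\dim(X^J\times\Bun_M)$. By base change, (K1) and (S1), every $*$-fibre of $(\gt_\theta)_!v_\theta^*E$ over a $k$-point of $X^J\times\Bun_M$ is concentrated in degree
$$
\ell(\lambda-\theta)-\ell(\lambda)-2b=-\ell(\theta)-2b .
$$
Counting dimensions of supports, we see that $(\gt_\theta)_!v_\theta^*E$ itself is placed in degrees $\le-\ell(\theta)-b$.

The fibres of $\pr:\cW^\theta_J\to\Mod^\theta$ have dimension $\le|J|-\epsilon$, where $\epsilon=0$ for $\theta=0$ and $\epsilon=1$ otherwise. Indeed, if $D\ne0$ then one of the $|J|$ points must lie in $\supp D$. By (\cite{BBD}, 4.2.4), $\pr_!(\gt_\theta)_!v_\theta^*E$ is placed in degrees $\le-m-\ell(\theta)-\epsilon$. Hence (\ref{eq_pieces}) is placed in degrees $\ge\epsilon$. If $j^*N=0$, the piece with $\theta=0$ vanishes.
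\end{proof}

\sssec{} \label{S_Q}
Let $Q$ be the cone of $F\to j_*j^*F$. Then $j^*Q=0$, and $v_\theta^!Q\iso v_\theta^!F[1]$ for $\theta\ne0$. By Proposition~\ref{Pp_global}~i), both $F$ and $Q$ are admissible. By Proposition~\ref{Pp_hom}, $\HOM(K,Q)$ is placed in degrees $\ge1$. So
$$
\HOM(K,F)\to\HOM(j^*K,j^*F)
$$
is an isomorphism on cohomology in degrees $\le0$. We have proved the following.

\begin{Cor}
\label{Cor_map}
The tautological identification over $\cS^0$ extends to a morphism $\phi:K\to F$, and the space of such extensions is contractible. \qed
\end{Cor}

\ssec{Vanishing of the cone}
\label{S_cone}

\begin{Pp}
\label{Pp_iso}
The morphism $\phi$ is an isomorphism.
\end{Pp}
\begin{proof}
Let $C$ be the cone of $\phi$. Every power of $X$ is a finite union of diagonal strata of the form $\oo{X}^I$. So we may fix $I$ and work over $\oo{X}^I$ throughout. A scheme of finite type over $\cS$ meets only finitely many $\cS^\theta$, so it suffices to prove that $v_\theta^!C=0$ for all $\theta$. This holds for $\theta=0$. Let $\theta\ne0$, and assume it for all $\theta'<\theta$.

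\medskip\noindent
{\bf Step 1.} Fix a $k$-point $((x_i),\cF_M)$ of $\oo{X}^I\times\Bun_M$ and a divisor $D=\sum_i\theta_ix_i\in X^\theta$. Let $\bar S\subset\prod_i\Gr_G$ be the fibre of $\cS$ over this point, as in Section~\ref{S_strata}. Then
$$
W_D=\bar S\cap\prod_i\Gr_{M,-\theta_i},\qquad Z_D=\bar S\cap\prod_i\Gr_{P^-,-\theta_i},
$$
the map $p$ is induced by $\gt^-$, and $q$ is induced by $\pi_{glob}$. The first equality restates the definition. For the second one, note in addition that $\gt^-$ sends the right-hand side to $W_D$, since $\bar S$ is closed and $\Gm$-stable, and that the factors with $\theta_i=0$ are points by (S3).

Let $\iota:Z_D\to\cS$ be the resulting map. Consider the continuous functors
$$
A=\gs^!\iota^!,\qquad B=p_*\iota^!
$$
from $Shv(\cS)$ to $Shv(W_D)$. By (S3), the complement of $\gs(W_D)$ in $Z_D$ lies in the union of the $\cS^{\theta'}$ with $\theta'<\theta$. So $\iota^!C$ is supported on $\gs(W_D)$, and
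\begin{equation}
\label{eq_AB}
A(C)\iso B(C).
\end{equation}

\medskip\noindent
{\bf Step 2.} We claim that the values of $A$ and $B$ are placed in the following degrees:
$$
\begin{array}{c|cc}
 & A & B\\ \hline
F & \ge1-\ell(\theta) & \le-\ell(\theta)\\
K & \ge2-\ell(\theta) & \le-\ell(\theta)
\end{array}
$$
The first row is Proposition~\ref{Pp_estimate}. For the second row it is enough to treat $K_{\und\lambda}$ with $\und\lambda$ large, as the t-structure on $Shv(W_D)$ is compatible with filtered colimits.

By (K2) and (S1), $B(K_{\und\lambda})$ is concentrated in degree $\ell(\lambda-\theta)-\ell(\lambda)=-\ell(\theta)$.

The scheme $W_D$ is a finite union of orbits $O=\prod_i\Gr_M^{\nu_i}$, where $\nu_i$ is $M$-dominant and lies over $-\theta_i$. For $\und\lambda$ large all the $\lambda_i+\nu_i$ are $G$-dominant. Then $t^{\und\lambda}O$ is a smooth subvariety of codimension $\ell(\lambda)-\ell(\theta)$ in $\prod_i\Gr_G^{\lambda_i+\nu_i}$. Some $\nu_i$ is nonzero, because $\theta\ne0$. So by (S2) the $!$-restriction of $\boxtimes_i\IC^{\lambda_i}$ to $t^{\und\lambda}O$ is placed in degrees $\ge2+\ell(\lambda)-\ell(\theta)$. After the shift $[\ell(\lambda)]$ this is the required bound for $A(K_{\und\lambda})$.

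The triangle $F\to C\to K[1]$ now places $A(C)$ in degrees $\ge1-\ell(\theta)$ and $B(C)$ in degrees $\le-\ell(\theta)$. By (\ref{eq_AB}), $A(C)=0$.

\medskip\noindent
{\bf Step 3.} Every $k$-point of $\cW^\theta$ lies in some $W_D$. So all the $!$-fibres of $i_\theta^!C$ at $k$-points vanish. As $C$ is only a colimit of constructible complexes, let us explain why this gives $i_\theta^!C=0$.

Take a scheme of finite type over $\cW^\theta$. Stratify it by smooth connected schemes $T$, on each of which the relative positions $\nu_i$ of $\cF_M$ and $\cF'_M$ are constant and the $!$-pullback of $F$ is lisse. By (K2) and (S2), the $!$-pullbacks to $T$ of all the $K_{\und\lambda}$ are lisse. By Step~2, for $\und\lambda$ large they are bounded below uniformly. So the $!$-pullback of $C$ to $T$ is bounded below, and its cohomology sheaves are filtered colimits of local systems. Such a colimit vanishes as soon as its fibre at one $k$-point does. Thus $i_\theta^!C=0$.

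Finally, $v_\theta^!K$ lies in $\Inv(\cS^\theta)$, and so does $v_\theta^!F$ by Proposition~\ref{Pp_global}~i). Hence $v_\theta^!C\in\Inv(\cS^\theta)$. The functor $i_\theta^!$ is conservative on this category, so $v_\theta^!C=0$.
\end{proof}

\ssec{End of the proof of Theorem~\ref{Th_main}}

\sssec{} Corollary~\ref{Cor_map} and Proposition~\ref{Pp_iso} give the isomorphism and its uniqueness. By Sections~\ref{S_def_IC} and \ref{S_inv}, $K$ is equivariant and $F$ is unital. Being isomorphic, both lie in the full subcategory $\Inv(\cS)_{untl}$. The object $j_*j^*F=j_*\omega$ is equivariant and is a pullback from $\Bunt_P$. So the cone $Q$ of Section~\ref{S_Q} lies in this subcategory too.

\sssec{} \label{S_interm}
Shift the t-structure of $\Inv(\cS)_{untl}$ by $m$, so that the coconnective objects are exactly the admissible ones. Then $F$ is coconnective. By Proposition~\ref{Pp_hom}, $\Hom(K,N[-1])=0$ for every coconnective $N$, so $K$ is connective. Thus $K\iso F$ lies in the heart.

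Let $N$ be an object of the heart with $j^*N=0$. Then $\Hom(K,N)=0$ by Proposition~\ref{Pp_hom}. Also $\Hom(N,F)\iso\Hom(N,Q[-1])=0$, since $Q$ is coconnective. So our object has no nonzero quotient or subobject supported outside $\cS^0$. This characterizes the intermediate extension, and Theorem~\ref{Th_main} is proved. \qed

\sssec{} The purely local statement (\cite{DL2}, Corollary~4.3.7) follows as well. It concerns the category of $\gL(U)_{\Ran}$-equivariant unital sheaves on $\bar S^0_{P,\Ran}$. The t-structure there is defined as in Section~\ref{S_local}, with $\Bun_M$ replaced by the point given by the trivial torsor, and $m$ by $0$.

\begin{Cor}
In this category the sheaf underlying $\sIC$ is the intermediate extension of the dualizing sheaf of the open stratum.
\end{Cor}
\begin{proof}
By Theorem~\ref{Th_main}, this sheaf is the $!$-pullback of $\Omega$, hence is unital. By Proposition~\ref{Pp_global}, and because $q\gs$ is a section of $p_\theta$, its $!$-restriction to the $\theta$-stratum is $r_\theta^!\gs^!\IC_{Z^\theta}[\ell(\theta)]$. For $\theta\ne0$ the complex $\gs^!\IC_{Z^\theta}$ is placed in degrees $\ge1$. The proof of Proposition~\ref{Pp_hom} holds verbatim with $\Bun_M$ replaced by a point. So the argument of Section~\ref{S_interm} applies.
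\end{proof}

\end{document}
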